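\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\BNr}{\widetilde{\mathrm{BN}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Is}{I^{\sharp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}

\title{Satellites and Bar-Natan homology}
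\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bar-Natan complex of a string link is shown to split off the complex of
the trivial string link exactly when the Rasmussen invariants of its closure
and of the mirror image have the least possible sum. It follows that the
Khovanov homology of a satellite $P(J)$ contains that of $P(U)$ as a summand,
for every pattern $P$, if $J$ bounds null-homologous disks in sums of copies
of $\CP$ with either orientation. The same holds for instanton homology with
local coefficients in characteristic $2$. For arbitrary companions, we prove
the corresponding rank inequality over $\F_{2}$ when the wrapping number is at
most two, and a weaker inequality in general.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Satellites and ranks}

Let $P$ be a link in a solid torus and $J$ a knot. The exterior of the
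satellite $P(J)$ maps with degree one onto the exterior of $P(U)$, where $U$
is the unknot. Floer homology often reflects such maps in inequalities of
rank. For Heegaard Floer homology this was studied by Karakurt and Lidman
\cite{KL}, and it was proved for the pinching of a knot exterior by Hanselman,
Rasmussen and Watson \cite{HRW}. Khovanov homology has no known relation to
degree-one maps. It is, however, tied to the fundamental group through the
spectral sequences of Kronheimer and Mrowka \cite{KM-unknot,KM-BN}, and one
can ask whether
\begin{equation}\label{eq:question}
     \dim \Kh(P(J)) \ge \dim \Kh(P(U))
\end{equation}
holds for all $P$ and $J$.

This paper does not settle that question, and its results are partial. We
prove \eqref{eq:question} for all patterns and a class of companions, and over
$\F_{2}$ for all companions and a class of patterns. In the first case we find
a direct summand, and we determine exactly when the splitting that produces it
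exists.

\subsection{A splitting criterion}

Let $\one_{m}$ be the trivial string link with $m$ strands in a ball $B$. If a
link $L$ meets $B$ in $\one_{m}$, and $T$ is another $m$-strand string link,
we write $L(T)$ for the result of substituting $T$. The closure of $T$ is an
$m$-component link $\hat T$. Satellites are a special case. If $P$ meets a
meridian disk in $m$ points and $L=P(U)$, then
\[
      P(J) = L(J^{m}),
\]
where $J^{m}$ consists of $m$ parallel copies of the long knot $J$, with the
zero framing.

Fix a field $k$, and let $[T]$ be the Bar-Natan complex of $T$ over $k[H]$
\cite{Bar-Natan}. Given an orientation $o$ of $\hat T$, let $s$ and $\bar s$
be the Rasmussen invariants over $k$ of $\hat T$ and of its mirror image
\cite{Rasmussen,BW}. We define the \emph{defect}
\begin{equation}\label{eq:defect}
       d(T,o) = \tfrac12 (s + \bar s) + m - 1 .
\end{equation}
It is an integer between $0$ and $m$, and it is zero for $\one_{m}$.

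\begin{theorem}\label{thm:criterion}
For a string link $T$ with $m$ strands, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The defect $d(T,o)$ is zero for some orientation $o$.
\item[\rm(b)] The defect is zero for every orientation.
\item[\rm(c)] The linking numbers of $\hat T$ vanish, and there is a graded
homotopy equivalence $[T]\simeq \one_{m}\{j\}\oplus Z$ for some complex $Z$
and some shift $j$ of the quantum grading.
\end{enumerate}
When these hold, $j=s+m-1$ for every orientation. For every oriented link $L$
as above we then have
\[
    \BN(L(T))\cong \BN(L)\{j\}\oplus(\text{$H$-torsion}), \qquad
    s(L(T))=s(L)+j,
\]
and $\Kh(L;k)\{j\}$ is a direct summand of\/ $\Kh(L(T);k)$.
\end{theorem}

So two integers, computed for one orientation of one link, control all the
links $L(T)$ with all their orientations. For $m=1$ the defect is always zero,
and the theorem describes connected sums. There is a geometric condition that
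works for all $m$ at once. The name is taken from \cite{MP}; see also
\cite{CHH}.

\begin{definition}
A link is \emph{BPH-slice} if its components bound disjoint smooth disks, each
of them null-homologous, in a punctured connected sum of copies of $\CP$, and
also in a punctured connected sum of copies of $\bCP$.
\end{definition}

Slice knots are BPH-slice. So are the figure-eight knot and many other knots
that are not slice (section~\ref{subsec:BPH}).

\begin{corollary}\label{cor:BPH}
If $J$ is BPH-slice, then for every pattern $P$ and every field $k$, the
bigraded Khovanov and Bar-Natan homologies of $P(U)$ are direct summands of
those of $P(J)$.
\end{corollary}

\subsection{Instanton homology}

In \cite{KM-BN}, Kronheimer and Mrowka define instanton homology groups
$\Is(L;\Gamma_{\sigma})$ for each base change $\sigma:\cR\to\cS$ of the ring
\[
   \cR=\F_{2}[T_{0}^{\pm1},T_{1}^{\pm1},T_{2}^{\pm1},T_{3}^{\pm1}].
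\]
For suitable $\sigma$ these are the abutments of spectral sequences from
Bar-Natan homology. A splitting of the $E_{2}$ page need not persist to the
abutment, so the next result requires its own argument.

\begin{theorem}\label{thm:instanton}
Let $T$ be a string link whose closure is BPH-slice. Then for every $L$ and
every $\sigma$, the $\cS$-module $\Is(L;\Gamma_{\sigma})$ is a direct summand
of $\Is(L(T);\Gamma_{\sigma})$. In particular, if $J$ is BPH-slice, then
$\Is(P(U);\Gamma_{\sigma})$ is a summand of $\Is(P(J);\Gamma_{\sigma})$ for
every pattern $P$.
\end{theorem}

\subsection{Arbitrary companions}

The splitting in Theorem~\ref{thm:criterion} already fails for two parallel
copies of the trefoil. For two strands the inequality survives nonetheless.

\begin{theorem}\label{thm:two}
If $P$ has wrapping number at most two, then for every knot $J$,
\[
      \dim \Khr(P(J);\F_{2}) \ge \dim \Khr(P(U);\F_{2}).
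\]
\end{theorem}

With more strands and non-zero defect, we can only control the torsion of high
order.

\begin{theorem}\label{thm:long}
Let $L$ be an oriented knot, and write its reduced Bar-Natan homology as
$k[H]\oplus\bigoplus_{i}k[H]/(H^{n_{i}})$. Let $T$ be any $m$-strand string
link, oriented compatibly with $L$, and let $d\le m$ be its defect. Then
\[
      \dim\Khr(L(T);k)\ge 1+2\,\#\{\, i : n_{i}>d \,\}.
\]
\end{theorem}

\subsection{Earlier work}

If $J$ is a ribbon knot, there is a ribbon concordance from $P(U)$ to $P(J)$.
In that case Corollary~\ref{cor:BPH} follows, for Khovanov homology, from the
theorem of Levine and Zemke \cite{LZ}. Instanton counterparts of that theorem
are in \cite{DLVW}. Theorem~\ref{thm:criterion} can be compared with the role
of the condition $\varepsilon(J)=0$ in Hom's cabling formula for knot Floer
homology \cite{Hom}. The tangle $J^{2}$ and the Rasmussen invariants of its
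closures were analyzed by Lewark and Zibrowius \cite{LewZib}.

Several of the ideas below are borrowed. Khovanov and Bar-Natan proved
functoriality by using the fact that a degree-zero endomorphism of a trivial
tangle is a scalar \cite{Khovanov-tangle,Bar-Natan}. Factoring a power of $H$
through the homology of another knot is the method of
\cite{Alishahi,Sarkar,GW}. The independence of Khovanov maps from local
knotting and linking of surfaces is studied in \cite{GL}. The proof of
Theorem~\ref{thm:two} is a convexity argument in the manner of \cite{HRW},
applied to the curves of Kotelskiy, Watson and Zibrowius
\cite{KWZ,KWZ-linear}.

\section{The Bar-Natan complex of a string link}

\subsection{Conventions}

Let $R=k[H]$ and $A=R[X]/(X^{2}-HX)$, with counit $\epsilon(1)=0$ and
$\epsilon(X)=1$. In the quantum grading, $1\in A$ has degree $1$, and
multiplication by $X$ or $H$ has degree $-2$. We write $C(L)$ for the complex
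that this Frobenius algebra assigns to an oriented link diagram, and $\BN(L)$
for its homology. Setting $H=0$ gives the Khovanov complex. Each point on an
arc of the diagram determines a chain map, multiplication by $X$, which we
call a \emph{dot}.

For tangles we use Bar-Natan's category of dotted cobordisms modulo the local
relations of $A$ \cite{Bar-Natan}. If $\alpha$ is a crossingless
$(m,m)$-tangle whose closure has $n$ circles, then
\begin{equation}\label{eq:hom}
    \Hom(\one_{m},\alpha)\cong\Hom(\alpha,\one_{m})\cong A^{\otimes n}\{-m\},
\end{equation}
and a basis is given by unions of $n$ disks with at most one dot on each. In
particular,
\[
     E := \End(\one_{m}) = R[X_{1},\dots,X_{m}]/(X_{i}^{2}-HX_{i}).
\]
This commutative ring lies in degrees $\le 0$, and \emph{its degree-zero part
is $k$}.

An oriented tangle diagram $T$ gives a complex $[T]$ in this category. If $T$
is part of a link diagram, the complex of the link is obtained from $[T]$ by
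gluing in the complex of the complementary tangle. This operation respects
direct sums, chain maps and homotopies. The maps so obtained commute with dots
placed outside $T$. A change in the orientation of $T$ alters $[T]$ only by
shifts proportional to linking numbers.

\subsection{Closures and duality}

From \eqref{eq:hom} we have an isomorphism of complexes
\[
    \Hom(\one_{m},[T]) = C(\hat T)\{-m\}.
\]
So a cycle in $C(\hat T)$ of bidegree $(0,q)$ is a chain map
$\one_{m}\to[T]$ of quantum degree $q-m$. The ring $E$ acts by precomposition,
with $X_{i}$ acting as a dot on the $i$-th closing arc. Let
$\tr=\epsilon^{\otimes m}:E\to R$.

\begin{lemma}\label{lem:dual}
The pairing $\langle b,a\rangle=\tr(b\circ a)$ identifies
$\Hom([T],\one_{m})\{m\}$ with the dual of the complex $C(\hat T)$. For
$z\in E$ we have $\langle zb,a\rangle=\langle b,az\rangle=\tr(zba)$.
\end{lemma}

\begin{proof}
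It suffices to check perfectness on each resolution $\alpha$ of $T$. Take $a$
and $b$ from the bases of dotted disks in \eqref{eq:hom}. The trace caps off
the boundary of $b\circ a$. The result has one sphere for each circle in the
closure of $\alpha$, formed from a disk of $a$ and a disk of $b$. The pairing
is therefore a tensor power of the perfect pairing $\epsilon(xy)$ on $A$, and
it has degree zero after the stated shifts. The differentials on the two $\Hom$
complexes are adjoint up to sign, because composition is associative. The last
assertion holds because $E$ is commutative.
\end{proof}

The dual of $C(L)$ is the complex $C(\bar L)$ of the mirror diagram, by an
isomorphism which commutes with dots \cite{Khovanov-Frobenius}. Thus cycles for
the mirror image of $\hat T$ are chain maps $[T]\to\one_{m}$.

\subsection{Canonical generators and lattices}\label{subsec:lattice}

Let $L$ have $n$ components, and put $V(L)=\BN(L)\otimes_{R}k[H^{\pm1}]$. We
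recall the structure of this module from \cite{Lee,Turner,Rasmussen}. It is
the direct sum of $2^{n}$ free modules of rank one,
\[
       V(L)=\bigoplus_{o}V_{o}(L),
\]
indexed by the orientations of $L$. The generator $\fs_{o}$ of $V_{o}(L)$ is
carried by the oriented resolution. Each circle is labelled $X$ or $X-H$,
according to the color of the region on its left in the checkerboard shading
of the diagram. So a dot acts on $V_{o}(L)$ as multiplication by $H$ or $0$,
and the $V_{o}(L)$ are the simultaneous eigenspaces of $n$ dots, one on each
component. If $o$ is the given orientation, then $\fs_{o}$ has homological
degree zero. Reversing a sublink $L'$ moves it to degree
$2\operatorname{lk}(L',L\setminus L')$.

Write $\pi_{o}$ for the projection to $V_{o}(L)$, and
$\Lambda(L)\subset V(L)$ for the image of $\BN(L)$. Both $\Lambda\cap V_{o}$
and $\pi_{o}\Lambda$ are graded free $R$-modules of rank one. The Rasmussen
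invariant is characterized as follows: for the given orientation $o$,
\begin{equation}\label{eq:s}
  \text{the generator of $\Lambda(L)\cap V_{o}(L)$ has degree $s(L)-1$.}
\end{equation}
On setting $H=1$, this becomes the definition by the filtration level of
$\fs_{o}$ in \cite{BW}; see also \cite{Sano}. The invariant is unchanged when
all components are reversed, and $s(L)-1\equiv n \pmod 2$. The $n$-component
unlink has $s=1-n$.

\begin{lemma}\label{lem:projection}
The generator of $\pi_{o}\Lambda(L)$ has degree $1-s(\bar L)$.
\end{lemma}

\begin{proof}
Duality gives a perfect pairing of $V(\bar L)$ with $V(L)$, for which dots are
self-adjoint. A dot has the same eigenvalue on $V_{o}(\bar L)$ as on
$V_{o}(L)$. So these two summands are dual to one another, and each annihilates
the remaining summands. By the universal coefficient theorem over the principal
ideal domain $R$,
\[
    \Lambda(\bar L)=\{\, y : \langle y,\Lambda(L)\rangle\subset R \,\}.
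\]
For $y\in V_{o}(\bar L)$, the condition reads
$\langle y,\pi_{o}\Lambda(L)\rangle\subset R$. The generators of
$\Lambda(\bar L)\cap V_{o}(\bar L)$ and of $\pi_{o}\Lambda(L)$ therefore pair
to a unit, and their degrees sum to zero. Now apply \eqref{eq:s} to $\bar L$.
\end{proof}

\section{The splitting}

\subsection{Two chain maps}

Fix an orientation $o$ of $T$. Let $\lambda_{i}\in\{0,H\}$ be the eigenvalue
of $X_{i}$ on $V_{o}(\hat T)$. For $z\in E$, let $z(\lambda)\in R$ be the
result of substituting $\lambda_{i}$ for $X_{i}$.

\begin{lemma}\label{lem:maps}
There are chain maps
\[
     a:\one_{m}\to[T], \qquad b:[T]\to\one_{m},
\]
of homological degree zero and of quantum degrees $1-m-\bar s$ and $1-m-s$
respectively, whose composite $z=ba\in E$ satisfies
\[
      z(\lambda)=c\,H^{d}, \qquad c\in k\setminus\{0\}, \quad d=d(T,o).
\]
Furthermore $0\le d\le m$.
\end{lemma}

\begin{proof}
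By Lemma~\ref{lem:projection}, there is a cycle $a\in C(\hat T)$ of bidegree
$(0,1-\bar s)$ with $\pi_{o}[a]\ne0$. In the same way there is a cycle $b$ for
the mirror image, of bidegree $(0,1-s)$, with $\pi_{o}[b]\neq 0$. As chain
maps they have the stated degrees, so $z$ has degree $-2d$.

Let $e\in E[H^{-1}]$ be the idempotent with $X_{i}e=\lambda_{i}e$ for all $i$.
It acts as $\pi_{o}$ for both $\hat T$ and its mirror image, and
$ez=z(\lambda)e$. By Lemma~\ref{lem:dual},
\[
    z(\lambda)\tr(e)=\tr(eba)=\langle\pi_{o}[b],\pi_{o}[a]\rangle .
\]
The right-hand side pairs non-zero elements of dual rank-one modules, so it is
non-zero. Thus $z(\lambda)$ is a non-zero element of $R$ of degree $-2d$. This
gives the formula and shows that $d\ge0$. Finally, the inclusion
$\Lambda\cap V_{o}\subset\pi_{o}\Lambda$ gives $s-1\le 1-\bar s$, which says
that $d\le m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

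Suppose that $d(T,o)=0$. Then $ba$ is a non-zero element of degree zero in
$E$, so it is a non-zero scalar. The map $a$ is therefore a split injection,
and
\begin{equation}\label{eq:split}
      [T]\simeq\one_{m}\{j\}\oplus Z,
\end{equation}
where $Z$ is the mapping cone of $a$ and $j=1-m-\bar s=s+m-1$.

Taking closures, we find that $V(\hat T)$ has a summand of rank $2^{m}$ in
homological degree zero. This is all of $V(\hat T)$. So each sublink of
$\hat T$ has linking number zero with its complement. Applying this to
$\{i\}$, $\{i'\}$ and $\{i,i'\}$ shows that components $i$ and $i'$ have
linking number zero. Thus (a) implies (c).

Now assume (c). The complex $[T]$ does not depend on the orientation. So for
any oriented $L$, gluing \eqref{eq:split} to the complementary tangle gives
\[
      C(L(T))\simeq C(L)\{j\}\oplus Z_{L}.
\]
Setting $H=0$ gives the assertion about Khovanov homology. The links $L$ and
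$L(T)$ have the same number of components, so $V(L)$ and $V(L(T))$ have the
same rank, and the homology of $Z_{L}$ is torsion. We obtain an isomorphism
\begin{equation}\label{eq:lattices}
       \Lambda(L(T))\cong\Lambda(L)\{j\}.
\end{equation}
It commutes with dots outside $B$. Every component has an arc outside $B$, and
the checkerboard shadings of the two diagrams agree there. Hence
\eqref{eq:lattices} matches $V_{o}(L)$ with $V_{o}(L(T))$ for each $o$, and
$s(L(T))=s(L)+j$ by \eqref{eq:s}.

Take $L$ to be the closure of $\one_{m}$, with any orientation. Then
$s=1-m+j$. Comparing the modules $\pi_{o}\Lambda$ on the two sides of
\eqref{eq:lattices} and using Lemma~\ref{lem:projection} gives
$1-\bar s=m+j$. So the defect is zero, and (c) implies (b). Clearly (b)
implies (a). \qed

\subsection{BPH-slice companions}\label{subsec:BPH}

We use the adjunction inequality for the Rasmussen invariant. Suppose that an
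oriented link $L$ bounds a null-homologous oriented surface $\Sigma$, without
closed components, in a punctured connected sum of copies of $\bCP$. Then
\begin{equation}\label{eq:adjunction}
       s(L)\le 1-\chi(\Sigma).
\end{equation}
This is due to Manolescu, Marengon, Sarkar and Willis \cite{MMSW}, and to Ren
\cite{Ren} for an arbitrary field.

\begin{proof}[Proof of Corollary~\ref{cor:BPH}]
A null-homologous disk induces the zero framing on its boundary. So parallel
copies of the two disks for $J$ show that the closure of $T=J^{m}$ is
BPH-slice. Applying \eqref{eq:adjunction} to $\hat T$ and to its mirror image
gives $s\le1-m$ and $\bar s\le 1-m$. Since the defect is non-negative, both
are equalities. Theorem~\ref{thm:criterion} applies, with $j=0$.
\end{proof}

A crossing change gives a null-homologous concordance in a sum with $\CP$ or
$\bCP$, according to its sign. A knot is therefore BPH-slice if it can be
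unknotted using changes of one sign only, and also using changes of the other
sign only. This applies to every amphichiral knot of unknotting number one.
The class of BPH-slice knots is closed under concordance and connected sum. It
contains the positive Whitehead double of the negative Whitehead double of any
knot, since each of the two clasps provides one of the required disks.

\begin{remark}
Let $J$ be the right-handed trefoil, and suppose that $J^{2}$ had defect zero.
Capping off the two strands at both ends gives the unknot, so $j=0$, and then
$s=-1$ for every orientation. But with its strands oppositely oriented, the
closure of $J^{2}$ bounds a quasipositive annulus, because $J$ has maximal
Thurston--Bennequin number $1$ \cite{Rudolph}. So $s=1$ for this orientation.
Thus $[J^{2}]$ does not split in the manner of \eqref{eq:split}.
\end{remark}

\subsection{Non-zero defect}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
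Choose a base-point $p$ on $L$ outside $B$, and let $\lambda_{p}\in\{0,H\}$ be
the eigenvalue of the dot $X_{p}$ on the canonical generator of $L$. The
quotient of $C(L)$ by $X_{p}-\lambda_{p}$ computes the reduced homology
$\BNr(L)$, up to a shift, whichever value $\lambda_{p}$ takes. The same holds
for $L(T)$.

When a dot is moved along a strand past a crossing, it changes from $X$ to
$H-X$ up to a homotopy that commutes with $X_{p}$ \cite{Alishahi}. Since $L$
is a knot, each $X_{i}$ acts on the reduced complex, up to homotopy, as
multiplication by its eigenvalue on the canonical generator. These eigenvalues
are the $\lambda_{i}$ belonging either to the orientation of $T$ or to its
reverse, depending on the shading. The two orientations have the same defect,
and we apply Lemma~\ref{lem:maps} to the one that matches. We get maps
\[
      \BNr(L)\longrightarrow\BNr(L(T))\longrightarrow\BNr(L)
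\]
whose composite is $cH^{d}$ with $c\ne0$. So $H^{d}\,\BNr(L)$ is a subquotient
of $\BNr(L(T))$.

Over $R$, a subquotient needs no more generators than the ambient module.
Hence $\BNr(L(T))$ needs $g\ge 1+\#\{\,i: n_{i}>d\,\}$ generators. It has rank
one, so $\dim\Khr(L(T);k)=2g-1$.
\end{proof}

\section{Instanton homology}

\subsection{Properties of the functor}

We need the following facts from \cite{KM-BN}. Cobordisms carry a tube
$[0,1]\times B^{3}$ containing the auxiliary theta graph, and all our surfaces
and homotopies will avoid it.

\begin{enumerate}
\item[(I1)] The groups $\Is(\,\cdot\,;\Gamma_{\sigma})$ are functorial for
cobordisms of pairs, and the maps extend to normally immersed surfaces. The
chain maps for $\Gamma_{\sigma}$ are obtained from those for the universal
system $\Gamma$ by base change (sections 2.4 and 4.3).

\item[(I2)] A finger move or a positive twist move multiplies the map by a
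fixed non-zero element $\mathsf{L}\in\cR$. A negative twist move leaves it
unchanged, and so does a connected sum with $\bCP$ away from the surface
(section 4.4).

\item[(I3)] For the $m$-component unlink $U_{m}$, the module
$\Is(U_{m};\Gamma)$ is free over $\cR$ (section 5.3).

\item[(I4)] For a split union, excision gives a chain homotopy equivalence
from the tensor product of the complexes of $L$ and $L'$ to the complex of
$L\sqcup L'$. It is natural for split cobordisms. (This is the excision of
section 2.6, with the base-points on separate unknots. See also
\cite{KM-deformation}, and \cite{KM-unknot} for constant coefficients.)
\end{enumerate}

\subsection{Disks bounded by the unlink}

Let $W$ be the connected sum of the $4$-ball with some copies of $\bCP$. Let
$\Delta\subset W$ be a union of $m$ disjoint null-homologous disks with
boundary $U_{m}$, and let $\Delta_{0}$ be the standard disks in the $4$-ball
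itself. Each defines a cobordism from the empty link to $U_{m}$, and we write
$[\Delta]$ and $[\Delta_{0}]$ for the images of $1$.

\begin{lemma}\label{lem:disks}
We have $[\Delta]=[\Delta_{0}]$ in $\Is(U_{m};\Gamma_{\sigma})$.
\end{lemma}

\begin{proof}
By (I1) it suffices to treat the universal system $\Gamma$. By (I2), the class
$[\Delta_{0}]$ does not change if we regard the standard disks as lying in
$W$.

The manifold $W$ is simply connected, so $\pi_{2}(W)=H_{2}(W)$, and this group
is isomorphic to $H_{2}(W,\partial W)$. Each disk of $\Delta$ is therefore
homotopic, relative to its boundary, to the corresponding disk of
$\Delta_{0}$. A generic homotopy is a sequence of isotopies, twist moves,
finger moves, and their inverses.

Orient the disks, and let $\nu(S)$ be the number of positive double points of
an intermediate surface $S$. The two moves that multiply $[S]$ by $\mathsf{L}$
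each increase $\nu$ by one, and the negative twist move does not change it. So
$\mathsf{L}^{-\nu(S)}[S]$ is constant along the homotopy, as an element of
$\Is(U_{m};\Gamma)[\mathsf{L}^{-1}]$. Both ends have $\nu=0$. By (I3) the
localization map is injective, and the result follows.
\end{proof}

Now let $L$ meet $B$ in $\one_{m}$. For a subinterval $I$ in the interior of
$[0,1]$, the pair $I\times(B,\one_{m})$ is a $4$-ball with $m$ standard disks.
Replace it by $(W,\Delta)$ in the product cobordism $[0,1]\times(S^{3},L)$,
and call the result $S_{\Delta}$.

\begin{lemma}\label{lem:identity}
The cobordism $S_{\Delta}$ induces the identity on $\Is(L;\Gamma_{\sigma})$.
\end{lemma}

\begin{proof}
From the product cobordism, remove the interior of $I\times B$. Remove also a
neighborhood of an arc, disjoint from the surface, that joins the new boundary
sphere to the incoming end. What remains is a cobordism $\Pi$ from
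$(S^{3},L\sqcup U_{m})$ to $(S^{3},L)$, which does not depend on $\Delta$. The
cobordism $S_{\Delta}$ is the composite of $\Pi$ with the split cobordism
\[
      ([0,1]\times L)\sqcup\Delta : L\longrightarrow L\sqcup U_{m}.
\]
By (I4), the map induced by the split cobordism depends on $\Delta$ only
through the class $[\Delta]$. Lemma~\ref{lem:disks} then shows that
$S_{\Delta}$ and $S_{\Delta_{0}}$ induce the same map. The latter cobordism is
the product.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:instanton}}

Consider the link in $\partial([0,1]\times B)$ formed by $\one_{m}$ at one
end, $T$ at the other, and vertical arcs along the side. It is $\hat T$ or its
mirror image, according to which end carries $T$. Since $\hat T$ is BPH-slice,
both links bound disjoint null-homologous disks after $[0,1]\times B$ is
summed with copies of $\bCP$.

Extend these disks by the product outside $B$. This gives a cobordism from $L$
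to $L(T)$ and another from $L(T)$ to $L$. In the composite, the disks are glued
in pairs along the strands of $T$, to form $m$ disjoint null-homologous disks
with boundary $U_{m}$. So the composite has the form $S_{\Delta}$, and it
induces the identity by Lemma~\ref{lem:identity}. The first cobordism
therefore induces a split injection. The statement about satellites is the
case $T=J^{m}$. \qed

\section{Patterns with two strands}

In this section the field is $\F_{2}$. If the wrapping number is zero, then
$P(J)=P(U)$. If it is one, then $P(J)$ is a connected sum of $P(U)$ with $J$,
and Theorem~\ref{thm:two} follows from the K\"unneth formula. So we suppose
that
\[
      P(J)=J^{2}\cup T', \qquad P(U)=\one_{2}\cup T',
\]
for a four-ended tangle $T'$. We may also suppose that $J$ is non-trivial.

\subsection{Multicurves}

Kotelskiy, Watson and Zibrowius \cite{KWZ} associate to a four-ended tangle a
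finite collection of immersed closed curves, with local systems, in the
four-punctured boundary sphere. For two such curves, put
\[
     \langle\gamma,\gamma'\rangle=\tfrac12\dim HF(\gamma,\gamma').
\]
When two tangles are glued, we draw both collections on the common sphere.
Their pairing theorem then gives
\begin{equation}\label{eq:pairing}
     \dim\Khr(T\cup T')=\sum_{\gamma,\gamma'}\langle\gamma,\gamma'\rangle,
\end{equation}
where $\gamma$ runs over the curves of $T$ and $\gamma'$ over those of $T'$.

By the main theorem of \cite{KWZ-linear}, each curve is \emph{linear}. It
belongs to one of two families, denoted there by $\mathbf{r}_{n}(v)$ and
$\mathbf{s}_{2n}(v)$, and its lift to the planar cover can be drawn
arbitrarily close to a straight line of slope $v\in\mathbb{QP}^{1}$. Let
$\ell(\gamma)\ge1$ be the subscript, $n$ or $2n$, multiplied by the rank of
the local system. A rational tangle of slope $v$ has the single curve
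$\gamma_{v}=\mathbf{r}_{1}(v)$.

Lifts of two curves with different slopes can be drawn so as to cross once,
like the lines that they follow. There are then no bigons, and counting
intersection points gives
\begin{equation}\label{eq:slopes}
    \langle\gamma,\gamma'\rangle=\ell(\gamma)\,\ell(\gamma')\,\delta(v,v')
    \qquad\text{for slopes $v\ne v'$},
\end{equation}
where $\delta(p/q,p'/q')=|pq'-p'q|$. For equal slopes we use only two facts.
The pairing is non-negative, and the skein triangle relating $\gamma_{0}$,
$\gamma_{1}$ and $\gamma_{\infty}$ gives
\begin{equation}\label{eq:parallel}
   \langle\gamma_{0},\gamma'\rangle\le
   \langle\gamma_{1},\gamma'\rangle+\langle\gamma_{\infty},\gamma'\rangle
   =2\ell(\gamma')
   \qquad\text{if $\gamma'$ has slope $0$.}
\end{equation}

\subsection{A seminorm}

Choose coordinates in which $\one_{2}$ has slope $0$, and in which capping off
the two strands at both ends is the filling of slope $\infty$. Let $L_{v}$ be
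the union of $J^{2}$ with the rational tangle of slope $v$. Then $L_{\infty}$
is the unknot and $L_{1}$ is a $(2,\pm1)$-cable of $J$. The double branched
cover of $L_{v}$ is a surgery on the connected sum of $J$ with its reverse,
with the slope $0$ corresponding to the Seifert longitude. So
$\det(L_{v})=\delta(0,v)$.

Let the curves of $J^{2}$ have slopes $v_{i}$ and multiplicities $\ell_{i}$,
and put
\[
       N(v)=\sum_{i}\ell_{i}\,\delta(v_{i},v).
\]

\begin{lemma}\label{lem:norm}
We have $N(v)\ge\delta(0,v)$ for every slope $v$, and $N(0)\ge2$.
\end{lemma}

\begin{proof}
If $v$ is not one of the $v_{i}$, then $N(v)=\dim\Khr(L_{v})$ by
\eqref{eq:pairing} and \eqref{eq:slopes}. Up to sign, the determinant is an
Euler characteristic of $\Khr$. So for these slopes,
\[
     N(v)\ge\delta(0,v), \qquad N(v)\equiv\delta(0,v)\pmod 2 .
\]
As functions of the vector $(p,q)$ representing $v$, both $N(v)$ and
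$\delta(0,v)$ extend to continuous homogeneous functions on $\mathbb{R}^{2}$.
The inequality therefore holds for all slopes. Modulo $2$, both functions
depend only on $(p,q)$ modulo $2$, and each non-zero class contains infinitely
many slopes. So the congruence also holds for all slopes, and $N(0)$ is even.

Suppose that $N(0)=0$. Then every $v_{i}$ is $0$, and
\[
    \dim\Khr(L_{1})=N(1)=N(\infty)=\dim\Khr(L_{\infty})=1 .
\]
By \cite{KM-unknot}, the cable $L_{1}$ is the unknot. This is impossible,
because $J$ is non-trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Let $\gamma'$ be one of the curves of $T'$, of slope $v$. By
\eqref{eq:slopes}, its contribution to $\dim\Khr(P(J))$ in \eqref{eq:pairing}
is at least $\ell(\gamma')N(v)$. Its contribution to $\dim\Khr(P(U))$ is
$\langle\gamma_{0},\gamma'\rangle$. If $v\ne0$, this equals
$\ell(\gamma')\,\delta(0,v)$. If $v=0$, it is at most $2\ell(\gamma')$, by
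\eqref{eq:parallel}. In both cases Lemma~\ref{lem:norm} gives
\[
      \langle\gamma_{0},\gamma'\rangle\le\ell(\gamma')\,N(v).
\]
Summing over $\gamma'$ completes the proof. \qed

\end{document}
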